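\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{tikz}
\usepackage{a4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A short proof for graphic TSP in cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof that every simple $2$-connected subcubic graph
with $n$ vertices, $n_2$ of them of degree two, has a spanning closed walk of length at most $(5n+n_2)/4-1$,
and that such a walk can be found in quadratic time.
This implies the bound $(9n+2n_2)/7-1$ of Dvo\v r\'ak, Kr\'al' and Mohar, and
it reproves the optimal bound of Wigal, Yoo and Yu.
The proof is a single induction with two cases.
\end{abstract}

\section{Introduction}

A \emph{TSP walk} in a graph is a closed walk that passes through all of its vertices, and
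the graphic Travelling Salesperson Problem (TSP) is the task of finding a shortest one.
The classical algorithm of Christofides~\cite{christo} approximates the optimum within the factor $3/2$, and
Seb\H{o} and Vygen~\cite{sebovygen} lowered the factor to $7/5$.
The problem has no polynomial-time approximation scheme even for cubic graphs, unless P${}={}$NP~\cite{karpinski}.

Cubic graphs have a line of results of their own.
Gamarnik, Lewenstein and Sviridenko~\cite{gamarnik} went below $3/2$ for $3$-connected cubic graphs.
The factor $4/3$ was reached for the same class by Aggarwal, Garg and Gupta~\cite{aggarwal},
for $2$-connected cubic graphs by Boyd et al.~\cite{boyd}, and
for subcubic graphs by M\"omke and Svensson~\cite{momke}.
For $2$-connected cubic graphs, Correa, Larr\'e and Soto~\cite{correa} obtained a factor slightly smaller than $4/3$, and
Candr\'akov\'a and Lukot'ka~\cite{candluk} obtained $1.3$.
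Dvo\v r\'ak, Kr\'al' and Mohar~\cite{dkm} then showed how to find, in polynomial time, a TSP walk of length at most
$$\frac{9}{7}n+\frac{2}{7}n_2-1$$
in any $2$-connected subcubic graph with $n$ vertices, $n_2$ of which have degree two, and
they deduced a $9/7$-approximation algorithm for cubic graphs.
They conjectured that the coefficients can be lowered to $5/4$ and $1/4$, which
was confirmed by Wigal, Yoo and Yu~\cite{wyy}.
Hwang~\cite{hwang} has recently used the results of~\cite{wyy} to treat walks with prescribed ends.

We give a short proof of the theorems of~\cite{dkm} in the stronger form established in~\cite{wyy}.
Since $5/4<9/7$ and $1/4<2/7$, the following two statements contain Theorems~1 and~2 of~\cite{dkm}, respectively.

\begin{theorem}\label{thm-main}
Let $G$ be a $2$-connected subcubic graph with $n$ vertices, $n_2$ of which have degree two.
A TSP walk in $G$ of length at most
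$$\frac{5}{4}n+\frac{1}{4}n_2-1$$
can be found in time $O(n^2)$.
\end{theorem}

\begin{theorem}\label{thm-alg}
The graphic TSP in cubic graphs can be approximated within the factor $5/4$ in quadratic time.
\end{theorem}

Both earlier proofs are long.
The one in~\cite{dkm} removes short cycles using more than a dozen reduction lemmas and
then applies the perfect matching polytope and discharging.
The one in~\cite{wyy} is an induction on graphs with a root edge.
Along with the inequalities, it carries structural descriptions of the graphs for which they are tight or nearly tight, and
its algorithm requires a further argument.

Our proof is closest to the latter, and we owe several ideas to the two papers.
The passage from TSP walks to disjoint cycles in subcubic graphs is taken from~\cite{dkm}.
From~\cite{wyy}, we take the decomposition along $2$-edge-cuts into chains,
the joint estimate for a cover that traverses a chain and a cover that does not, and
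the averaging over the two sides of a chain.
The three inequalities contained in our Lemma~\ref{lemma-pair} also appear there, in a different normalization:
its cases $t=r$ and $r=s$ correspond to the inequalities in (T1) and (T4) of~\cite[Theorem~2.4]{wyy}, and
its case of three distinct vertices corresponds to~\cite[Lemma~3.2]{wyy},
which is derived there from the description of equality in (T1).

What is new is that these inequalities form one statement about three terminals, and that
this statement has a direct inductive proof.
We build two paths from a common vertex and, when their targets lie in different parts of a chain,
send each path to its target the long way round.
The overlap of the two paths provides exactly the surplus that the induction needs.
No extremal graphs have to be identified (so we do not recover their characterization from~\cite{wyy}), and
the proof is itself the algorithm.
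The only tools used without proof are the linear-time algorithms for cut-edges, spanning trees and Eulerian tours.

\section{Preliminaries}\label{sec-prelim}

This section introduces our terminology and records two standard facts.
Graphs have no loops or parallel edges, and a graph is \emph{subcubic} if its maximum degree is at most three.
We write $m(G)$ for the number of edges of a graph $G$.

An \emph{even cover} of $G$ is the edge set of a (possibly empty) union of vertex-disjoint cycles of $G$.
For distinct vertices $s$ and $t$, an \emph{$st$-cover} is the edge set of a vertex-disjoint union of
a path from $s$ to $t$ and any number of cycles.
By an \emph{$ss$-cover}, we mean any even cover; the vertex $s$ may or may not lie on one of its cycles.
A cover need not meet every vertex.
The \emph{gain} of a cover $F$ with $c(F)$ cycles is
$$g(F)=|F|-2c(F)\;.$$
The gain of an even cover is the amount that it saves compared to a doubled spanning tree.

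\begin{observation}\label{obs-walk}
Given an even cover $F$ of a connected subcubic $n$-vertex graph $G$,
a TSP walk of length $2(n-1)-g(F)$ can be found in linear time.
\end{observation}

\begin{proof}
The graph $(V(G),F)$ has $n-|F|+c(F)$ components.
Choose $n-|F|+c(F)-1$ edges of $G$ that connect them, and add two copies of each.
The resulting multigraph is connected, all its degrees are even, and
it has $|F|+2(n-|F|+c(F)-1)=2(n-1)-g(F)$ edges.
Its Eulerian tour is the required walk.
\end{proof}

A \emph{bead} is a connected subcubic graph with no cut-edge; it is \emph{trivial} if it is a single vertex.
Every vertex of a non-trivial bead has degree two or three.
A cut-vertex of a subcubic graph is always incident with a cut-edge,
so the non-trivial beads are precisely the $2$-connected subcubic graphs.

A \emph{necklace} in a graph $G$ is a sequence $B_0,\ldots,B_k$, $k\ge 0$, of subgraphs of $G$ that are beads and
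whose vertex sets partition $V(G)$, together with vertices $a_h,b_h\in V(B_h)$, such that
the edges of $G$ outside these beads are exactly the $k+1$ \emph{links}
$$e_0=b_0a_1,\quad e_1=b_1a_2,\quad\ldots,\quad e_k=b_ka_0\;.$$
In particular, $m(G)=k+1+\sum_h m(B_h)$.
\emph{Reversing} a necklace means listing $B_1,\ldots,B_k$ in the opposite order and exchanging the names $a_h$ and $b_h$ in every bead.

\begin{observation}\label{obs-necklace}
Let $s$ be a vertex of a non-trivial bead $G$.
A necklace in $G$ with $a_0=s$ can be found in linear time.
Moreover, if a bead $B_h$ of the necklace is non-trivial, then
$a_h$ and $b_h$ are distinct, and they have degree two in $B_h$ and degree three in $G$.
\end{observation}

\begin{proof}
Let $e$ be an edge incident with $s$.
The graph $G-e$ is connected.
Deleting its cut-edges leaves a collection of beads, and the cut-edges join these beads into a tree.
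Each cut-edge of $G-e$ separates the ends of $e$, since it is not a cut-edge of $G$.
Hence, the tree is a path between the beads containing the ends of $e$.
List the beads along this path, starting with the one containing $s$, and set $e_k=e$.
Finally, each vertex of a non-trivial bead $B_h$ is incident with at least two edges of $B_h$, and so with at most one link.
This gives the last assertion.
\end{proof}

We will form covers of $G$ by taking one cover in each of several beads and adding a run of consecutive links.
The links concatenate the paths of these covers, where a trivial bead contributes a path with one vertex.
The gain of the result is the sum of the gains of the covers plus the number of links added, with one exception:
if all the links are added, then the concatenation closes up into a new cycle, and the gain is smaller by two.

\section{Reduction to smaller beads}\label{sec-redu}

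This section contains the induction on which both theorems rest.
Let $G$ be a bead.
A triple $(s,t,r)$ of vertices of degree at most two in $G$ is \emph{admissible}
if $G$ is trivial or the three vertices are not all the same.
A \emph{good pair} for $(s,t,r)$ consists of an $st$-cover $F$ and an $sr$-cover $F'$ of $G$ such that
$$g(F)+g(F')\ge
\begin{cases}
m(G)+1 & \text{if $s$, $t$ and $r$ are pairwise distinct,}\\
m(G) & \text{otherwise.}
\end{cases}$$
Note that $t$ and $r$ play symmetric roles.

\begin{lemma}\label{lemma-pair}
Every admissible triple $(s,t,r)$ in an $n$-vertex bead $G$ has a good pair, and
such a pair can be found in time $O(n^2)$.
\end{lemma}

\begin{proof}
We use induction on $n$.
If $G$ is trivial, take $F=F'=\emptyset$.
Otherwise, $s$, $t$ and $r$ have degree two, and we may assume that $t\ne s$.
Let $B_0,\ldots,B_k$ be a necklace with $a_0=s$.
By Observation~\ref{obs-necklace}, the bead $B_0$ is the single vertex $s$, and so $k\ge 1$.
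The same observation gives the following.
\begin{itemize}
\item[($*$)] If $B_h$ is non-trivial, then $a_h\ne b_h$, and both these vertices differ from $t$ and $r$.
\end{itemize}
It follows that all the triples to which we apply induction below are admissible.
Write $B_{k+1}=B_0$, and let $i\in\{1,\ldots,k\}$ and $j\in\{1,\ldots,k+1\}$ be such that $t\in V(B_i)$ and $r\in V(B_j)$.
Thus, $j=k+1$ if and only if $r=s$.

\medskip
\noindent\textbf{Case 1: $i\ne j$.}
If $j\le k$, we exchange $t$ and $r$ if necessary so that $i<j$.
If $j=k+1$, we reverse the necklace if necessary so that $i\le (k+1)/2$.
The cover $F$ will run from $s$ backwards to $t$, and the cover $F'$ from $s$ forwards to $r$; see Figure~\ref{fig-overlap}.
For $h=1,\ldots,k$, take a good pair $(F_h,F'_h)$ in $B_h$ for the triple given in the following table
(the last two rows do not occur if $j=k+1$).
\begin{center}
\begin{tabular}{c|c|c|c}
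 & triple & $F_h$ & $F'_h$\\
\hline
$h<i$ & $(a_h,a_h,b_h)$ & even cover & $a_hb_h$-cover\\
$h=i$ & $(b_i,t,a_i)$ & $b_it$-cover & $b_ia_i$-cover\\
$i<h<j$ & $(a_h,b_h,b_h)$ & $a_hb_h$-cover & $a_hb_h$-cover\\
$h=j$ & $(a_j,b_j,r)$ & $a_jb_j$-cover & $a_jr$-cover\\
$h>j$ & $(a_h,b_h,a_h)$ & $a_hb_h$-cover & even cover
\end{tabular}
\end{center}
Then
$$F=\{e_i,\ldots,e_k\}\cup\bigcup_{h=1}^k F_h
\qquad\mbox{and}\qquad
F'=\{e_0,\ldots,e_{j-1}\}\cup\bigcup_{h=1}^k F'_h$$
are an $st$-cover and an $sr$-cover of $G$, respectively.
Every link lies in at least one of them, and the $j-i$ links $e_i,\ldots,e_{j-1}$ lie in both.

\begin{figure}
\begin{center}
\begin{tikzpicture}[x=1.8cm,y=1cm]
\draw (0,0) -- (6,0);
\foreach \x in {1,2,3,4,5} {\draw[fill=white] (\x,0) circle (0.5cm);}
\fill (0,0) circle (2pt);
\fill (6,0) circle (2pt);
\node[left] at (0,0) {$s$};
\node[right] at (6,0) {$s$};
\node at (1,0) {$B_1$};
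\node at (2,0) {$B_i$};
\node at (4,0) {$B_j$};
\node at (5,0) {$B_k$};
\draw[thick,->] (0,0.85) -- (4,0.85);
\node[above] at (2,0.85) {$F'$};
\node[right] at (4,0.85) {$r$};
\draw[thick,->] (6,-0.85) -- (2,-0.85);
\node[below] at (4,-0.85) {$F$};
\node[left] at (2,-0.85) {$t$};
\end{tikzpicture}
\end{center}
\caption{The two paths in Case 1 when $j\le k$. The necklace is cut open at $s$.}\label{fig-overlap}
\end{figure}

If $j\le k$, then no new cycle is formed, and
$$g(F)+g(F')\ge m(G)+(j-i)\ge m(G)+1\;.$$
Suppose that $j=k+1$, in which case $F'$ has one new cycle.
Let $\varepsilon=1$ if $B_i$ is non-trivial, and $\varepsilon=0$ otherwise.
If $\varepsilon=1$, then $b_i$, $t$ and $a_i$ are pairwise distinct by ($*$).
Hence, $g(F_i)+g(F'_i)\ge m(B_i)+\varepsilon$, and
$$g(F)+g(F')\ge m(G)+(j-i)+\varepsilon-2\;.$$
If $k\ge 2$, then $j-i\ge (k+1)/2>1$, that is, $j-i\ge 2$.
If $k=1$, then $j-i=1$, and $\varepsilon=1$ because the links $e_0$ and $e_1$ are not parallel.
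Either way, $g(F)+g(F')\ge m(G)$, which suffices since $r=s$.

\medskip
\noindent\textbf{Case 2: $i=j$.}
Here both paths will reach $B_i$ from the same side.
For each $h\in\{1,\ldots,k\}\setminus\{i\}$, take a good pair $(P_h,Q_h)$ for $(a_h,b_h,a_h)$ in $B_h$,
so that $P_h$ is an $a_hb_h$-cover and $Q_h$ is an even cover.
The sets
\begin{align*}
X&=\{e_0,\ldots,e_{i-1}\}\cup\bigcup_{1\le h<i}P_h\cup\bigcup_{i<h\le k}Q_h\;,\\
Y&=\{e_i,\ldots,e_k\}\cup\bigcup_{1\le h<i}Q_h\cup\bigcup_{i<h\le k}P_h
\end{align*}
are an $sa_i$-cover and an $sb_i$-cover, respectively, and $g(X)+g(Y)\ge m(G)-m(B_i)$.
After reversing the necklace if necessary, we have $2g(X)\ge m(G)-m(B_i)$.
Now take a good pair $(F_i,F'_i)$ for $(a_i,t,r)$ in $B_i$.
Then $F=X\cup F_i$ is an $st$-cover, $F'=X\cup F'_i$ is an $sr$-cover, and
$$g(F)+g(F')=2g(X)+g(F_i)+g(F'_i)\ge m(G)-m(B_i)+g(F_i)+g(F'_i)\ge m(G)\;.$$
If $t\ne r$, then $B_i$ is non-trivial and $a_i$, $t$ and $r$ are pairwise distinct by ($*$), so
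the lower bound improves to $m(G)+1$.
Hence, $(F,F')$ is a good pair.

\medskip
In each of the two cases, the construction takes linear time apart from exactly one recursive call on each of $B_1,\ldots,B_k$.
These beads are vertex-disjoint and avoid $s$.
Therefore, the recursion has depth at most $n$, and the calls at each depth take time $O(n)$ in total.
\end{proof}

\section{Main result}\label{sec-proof}

Both theorems now follow by a short computation.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take any necklace $B_0,\ldots,B_k$ in $G$.
By Observation~\ref{obs-necklace}, the triple $(a_h,b_h,a_h)$ is admissible in $B_h$ for $h=0,\ldots,k$;
let $(P_h,Q_h)$ be the good pair provided by Lemma~\ref{lemma-pair}.
The sets
$$X=\{e_0,\ldots,e_k\}\cup\bigcup_{h=0}^k P_h
\qquad\mbox{and}\qquad
Y=\bigcup_{h=0}^k Q_h$$
are even covers of $G$.
The links close one new cycle in $X$, and so
$$g(X)+g(Y)\ge (k+1)-2+\sum_{h=0}^k m(B_h)=m(G)-2\;.$$
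Thus, one of the two covers has gain at least $m(G)/2-1$.
Since $2m(G)=3n-n_2$, Observation~\ref{obs-walk} turns this cover into a TSP walk of length at most
$$2n-\frac{m(G)}{2}-1=\frac{5}{4}n+\frac{1}{4}n_2-1\;.$$
The beads $B_h$ are vertex-disjoint, so the total running time is $O(n^2)$.
\end{proof}

The deduction of Theorem~\ref{thm-alg} is the one used in~\cite{dkm}; we include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm-alg}]
Let $G$ be a connected cubic graph with $b$ cut-edges.
Deleting them leaves $b+1$ beads.
Suppose that $p$ of these are non-trivial and $q$ are trivial, and that
the non-trivial ones have $N$ vertices in total, $N_2$ of which have degree two after the deletion.
Counting the ends of the cut-edges gives $N_2+3q=2b=2(p+q-1)$, and so $N_2\le 2p$.
Apply Theorem~\ref{thm-main} to each non-trivial bead, and join the walks by traversing each cut-edge twice.
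The result is a TSP walk in $G$ of length at most
$$\frac{5}{4}N+\frac{1}{4}N_2-p+2b\le\frac{5}{4}N+2b\;.$$
On the other hand, any TSP walk in $G$ uses each cut-edge at least twice.
Whenever it leaves a bead, it returns along the same cut-edge, so
its steps inside a non-trivial bead form a TSP walk of that bead.
Its length is therefore at least $N+2b$, and the theorem follows.
\end{proof}

\section{Lower bounds}\label{sec-lb}

We close with remarks on sharpness, which are not needed for the proofs.
Neither bound in the definition of a good pair can be raised.
For three distinct terminals, this is shown by the triangle.
For $t=r$ and for $r=s$, it is shown by the cycle of length four with $t$ opposite to $s$.
Theorem~\ref{thm-main} is sharp as well.
Dvo\v r\'ak, Kr\'al' and Mohar~\cite{dkm} constructed infinitely many subcubic graphs that attain its bound, and
infinitely many $2$-connected cubic graphs whose shortest TSP walks have length $5n/4-2$;
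cubic examples with the same asymptotic ratio were found independently by Lukot'ka and Maz\'ak~\cite{lukmaz}.

The induction uses the absence of parallel edges only once, for $k=1$ at the end of Case~1.
The assumption is necessary, as there are $2$-connected cubic multigraphs
in which every TSP walk has length at least $4n/3-O(1)$; see~\cite{dkm}.

\end{document}
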